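# Noise Correlations in Nonlinear Three-Dimensional Shear Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study temporal velocity correlations in a channel flow driven by white noise. Eckhardt and Pandit found, for linear perturbations without downstream variation, that lift-up makes the vortex-streak cross correlation asymmetric in time. We prove that the effect survives, with an exactly known amplitude, in the full three-dimensional Navier-Stokes equation with rigid walls, at any Reynolds number and any noise strength. The second derivative of the cross correlation jumps at zero lag, by the product of the noise strength and the mean shear. After high-pass filtering, the cross correlation converges uniformly in the lag to the function of the linear theory, including its 21% overshoot. The proof applies to weak solutions and needs no closure. Its error bounds are independent of the viscosity if energy and dissipation stay bounded and spectra are steeper than $k^{-3/2}$.

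47.27.-i Turbulent flows; 05.40.Ca Noise; 47.20.Ft Instability of shear flows

## I. Introduction

Downstream vortices in a shear flow lift slow fluid and create streaks [1]. This non-normal coupling amplifies external noise [2,3], and it also orders the fluctuations in time. Eckhardt and Pandit [4] showed that the correlation of a vortex with a later streak exceeds that with an earlier one, and that it peaks at a positive lag, about 21% above its equal-time value. They assumed linearised dynamics, a linear profile, free-slip walls and no downstream variation.

Linear theory can accommodate rigid walls and all wave numbers [3,5]. For nonlinear three-dimensional flows, however, the evidence for the asymmetry is numerical and experimental. Jachens et al. [6] found it near walls, and found that it weakens and changes sign further out. Wang, Meng and He [7] found an asymmetry in homogeneous shear turbulence after removing mean advection. The measured signal mixes lift-up with the irreversibility of the nonlinear interactions, and we know of no exact result that separates them.

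Our aim is to provide one. We keep the white noise of Ref. [4] and drop the four assumptions above. We show that the leading singularity of the asymmetry at zero lag is fixed by the operator linearised about the true mean flow. For a vortex and a streak it measures the lift-up coupling and nothing else. The price is that the formula of Ref. [4] is recovered for high-pass filtered signals, with the filter rate in place of the viscous rate.

In Section II we explain the mechanism in a model with finitely many modes. Section III contains the result for the Navier-Stokes equation, its proof and its consequences. In Section IV we discuss earlier work, limitations and possible tests.

## II. A Simple Model

### A. Linear Vortex-Streak Coupling

The model of Ref. [4] for a streak amplitude $s$ and a vortex amplitude $\omega$ is

$$\dot s=-\lambda s+S\omega+\xi_s,\qquad \dot\omega=-\lambda\omega+\xi_\omega, \tag{1}$$

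with independent white noises of strengths $D_s$ and $D_\omega$. Its cross correlation is

$$\langle\omega(0)s(\tau)\rangle=SD_\omega\Gamma_\lambda(\tau),\qquad \Gamma_\lambda(\tau)=\frac{1+2\lambda\max(\tau,0)}{4\lambda^2}\,e^{-\lambda|\tau|}. \tag{2}$$

The maximum lies at $\lambda\tau=1/2$ and equals $2/\sqrt e\approx1.21$ times the value at zero.

The function $\Gamma_\lambda$ is the Green function of $(\lambda-\partial_\tau)(\lambda+\partial_\tau)^2$. Hence the second derivative of (2) jumps by $-SD_\omega$ at $\tau=0$, whatever the damping.

### B. Adding a Nonlinearity

Consider now a stationary solution, with finite moments, of $dx=F(x)\,dt+dW$. Let $F$ be a quadratic vector field in finitely many variables, $Q$ the noise covariance and $\mathcal G$ the generator.

For $C_{ij}(\tau)=\langle x_i(0)x_j(\tau)\rangle$ we have $C_{ij}''(0^+)=\langle x_i\,\mathcal GF_j\rangle$. Stationarity, in the form $\langle\mathcal G(x_iF_j)\rangle=0$, turns this into

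$$C_{ij}''(0^+)=-\langle F_iF_j\rangle-\sum_l\langle\partial_lF_j\rangle Q_{li}. \tag{3}$$

The first term contains unknown higher moments, but it is symmetric in $i$ and $j$. In the second, $\partial F$ is affine, so its average is the Jacobian $L$ at the mean state. Since $C_{ij}(-\tau)=C_{ji}(\tau)$,

$$C_{ij}''(0^+)-C_{ij}''(0^-)=-(LQ-QL^T)_{ji}. \tag{4}$$

This elementary calculation does not carry over to a three-dimensional flow. There $\mathcal GF$ contains the rate of change of a local Reynolds stress, which is not known to be integrable in time for weak solutions. The calculation also gives no range of lags that survives the limit of small viscosity. The next section addresses both points.

## III. Noisy Nonlinear Shear Flows

### A. Setting and Main Result

Let the channel be periodic in the downstream direction $x$ and the spanwise direction $y$, with rigid walls at $z=0$ and $z=d$. We write $\mathbf u=\mathbf U_0+\mathbf v$, with $\mathbf U_0=Sz\,\mathbf e_x$ and $\mathbf v=0$ on the walls, and consider

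$$d\mathbf u+[(\mathbf u\cdot\nabla)\mathbf u-\nu\Delta\mathbf u+\nabla p-\mathbf f]\,dt=d\mathbf W,\qquad\nabla\cdot\mathbf u=0. \tag{5}$$

The steady force $\mathbf f\in L^2$ may be a pressure gradient, so both Couette and Poiseuille flow are included. Units are such that $\nu\le1$.

We denote the $L^2$ product and norm by $(\cdot,\cdot)$ and $\|\cdot\|$. Let $P$ be the projector onto the space $H$ of solenoidal fields with no normal velocity at the walls, and let $A=-P\Delta$ be the no-slip Stokes operator. Put $|\phi|_r=\|A^{r/2}\phi\|$, so that $|\phi|_1=\|\nabla\phi\|$. The noise $\mathbf W$ is a Wiener process in $H$ with covariance $Q$ and $\mathrm{tr}(AQ)<\infty$. It may act on only a few modes.

A *stationary solution* is a stationary, weakly continuous process $\mathbf v(t)\in H$, adapted to a filtration for which $\mathbf W$ is a Wiener process, with two properties. First, for every solenoidal $\phi\in H_0^1$,

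$$d(\mathbf v,\phi)=B(\mathbf v;\phi)\,dt+(d\mathbf W,\phi),\qquad B(\mathbf v;\phi)=-\nu(\nabla\mathbf v,\nabla\phi)+(T,\nabla\phi)+(\mathbf f,\phi), \tag{6}$$

where $T=\mathbf u\otimes\mathbf u-\mathbf U_0\otimes\mathbf U_0$. Second,

$$\langle\|\nabla\mathbf v\|^2\rangle<\infty,\qquad\langle\|\mathbf v\|^m\rangle<\infty\quad\text{for all }m. \tag{7}$$

Such solutions arise for every $\nu>0$ as limits of stationary Galerkin approximations [8]. The bounds (7) come from the energy inequality, for $S\ne0$ after subtracting Hopf's background flow [9]. We use only (6) and (7), and assume no uniqueness, smoothness or Markov property.

A *probe* is a smooth solenoidal field that vanishes on the walls. Two probes $\mathbf a,\mathbf b$ define the signals $a(t)=(\mathbf v(t),\mathbf a)$ and $b(t)=(\mathbf v(t),\mathbf b)$, and the correlation

$$C(\tau)=\langle a(0)b(\tau)\rangle .$$

With the mean flow $\mathbf V=\langle\mathbf u\rangle$ we define, in the weak sense,

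$$L\phi=P[\nu\Delta\phi-(\mathbf V\cdot\nabla)\phi-(\phi\cdot\nabla)\mathbf V],\qquad \beta=(LQ\mathbf a,\mathbf b)-(LQ\mathbf b,\mathbf a). \tag{8}$$

The operator $L$ need not be stable, and it contains no eddy viscosity.

For the statement on small viscosity only, we consider a family of solutions with the same channel, $S$, $\mathbf f$ and $Q$. We then assume, for some $\alpha\in(1/4,1/3]$ and all $m$,

$$\sup_\nu\big\langle\|\mathbf v\|_{H^\alpha}^2+\|T\|_{H^\alpha}^2+\nu\|\nabla\mathbf v\|^2+\|\mathbf v\|^m\big\rangle<\infty. \tag{9}$$

The first two terms ask that the spectra of the velocity and of its products fall off faster than $k^{-3/2}$. Measured spectra of the velocity and of its powers are close to $k^{-5/3}$ [10].

**Theorem.** *For every stationary solution, every pair of probes and every $0<\gamma<1/4$,*

$$C''(\tau)=-(Q\mathbf a,\mathbf b)\,\delta(\tau)-\tfrac12\beta\,\mathrm{sgn}\,\tau+\rho(\tau), \tag{10}$$

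*where $|\rho|\le c$ and $|\rho(\tau)-\rho(\tau')|\le c|\tau-\tau'|^\gamma$ for all real $\tau,\tau'$. If (9) holds and $\gamma<2\alpha-1/2$, then $c$ is independent of $\nu$.*

Below, $c$ denotes constants that may change from line to line. Under (9) they are all independent of $\nu$.

### B. Increments of the Reynolds Stress

We need two inequalities, valid for $0\le\alpha,\sigma<1/2$:

$$|P\psi|_\alpha\le c\|\psi\|_{H^\alpha},\qquad |(T,\nabla\phi)|\le c\|T\|_{H^\sigma}|\phi|_{1-\sigma}. \tag{11}$$

Both use the fact that interpolation between $L^2$ and Sobolev spaces with zero wall values gives $H^\alpha$ for $\alpha<1/2$ [11].

The first is due to Fujita and Morimoto [12]. By $H^2$ regularity of the Stokes problem, the map $A^{-1}P(-\Delta)$ is bounded from $H^2\cap H_0^1$ to $D(A)$. By duality it extends to a bounded map from $L^2$ to $H$, which is the identity on $H$. It therefore maps $H^\alpha$ boundedly to $D(A^{\alpha/2})$. It remains to note that $P$ is bounded on $L^2$ and $H^1$, and hence on $H^\alpha$.

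The second interpolates between $|(T,\nabla\phi)|\le\|T\|\,|\phi|_1$ and the bound $|(T,\nabla\phi)|\le c\|T\|_{H^1}\|\phi\|$ for $T\in H^1_0$.

For a probe $\mathbf b$, let $G_{ij}=(\partial_ib_j+\partial_jb_i)/2$. The drift of $b(t)$ is

$$F_b(t)=B(\mathbf v(t);\mathbf b)=\nu(\mathbf v,\Delta\mathbf b)+(\mathbf u,G\mathbf u)+(\mathbf f,\mathbf b). \tag{12}$$

Its gradient with respect to the velocity is $\mathbf g=\nu\Delta\mathbf b+2G\mathbf u$. Integration by parts gives $(\phi,\langle\mathbf g\rangle)=(L\phi,\mathbf b)$.

The following lemma replaces Itô's formula. The essential point is that the exponent $\theta$ exceeds $1/2$.

**Lemma.** *For any $t_0$ and $0<t\le1$, with $\mathbf W_t=\mathbf W(t_0+t)-\mathbf W(t_0)$,*

$$F_b(t_0+t)-F_b(t_0)=(\mathbf W_t,\mathbf g(t_0))+R,\qquad\langle|R|\rangle\le c\,t^\theta, \tag{13}$$

*for every $\theta<3/4$. Under (9) this holds with $\theta=2\alpha$, uniformly in $\nu$.*

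*Proof.* Set $t_0=0$ and $\mathbf Y=\mathbf v(t)-\mathbf v(0)-\mathbf W_t$. Since $G$ is symmetric, (12) gives

$$R=(\mathbf Y,\phi)+(\mathbf W_t,G\mathbf W_t),\qquad \phi=P\big[\nu\Delta\mathbf b+G(\mathbf u(0)+\mathbf u(t)+\mathbf W_t)\big].$$

The second term in $R$ has mean modulus at most $ct$. For the first, (11) gives $|\phi|_\alpha\le cN$, where

$$N=1+\|\mathbf v(0)\|_{H^\alpha}+\|\mathbf v(t)\|_{H^\alpha}+\|\mathbf W_t\|_{H^\alpha}.$$

Let $\Pi$ project onto the Stokes eigenfunctions with eigenvalues at most $K^2$. Equation (6) holds for all eigenfunctions simultaneously, so it may be tested with the random field $\Pi\phi$:

$$(\mathbf Y,\phi)=(\mathbf Y,(1-\Pi)\phi)+\int_0^tB(\mathbf v(t');\Pi\phi)\,dt'.$$

For $0\le r\le1$ and $0\le\sigma<1/2$, the second inequality in (11) then yields

$$|(\mathbf Y,\phi)|\le cN\Big\{K^{-r-\alpha}|\mathbf Y|_r+\int_0^t\big[\nu K^{1-\alpha}|\mathbf v|_1+K^{1-\sigma-\alpha}\|T\|_{H^\sigma}+1\big]dt'\Big\}. \tag{14}$$

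*Fixed viscosity.* Take any $0<\alpha<1/2$, and $r=1$, $\sigma=0$, $K=t^{-1/2}$. Every term in (14) then carries a factor $t^{(1+\alpha)/2}$ or smaller. The quantities $|\mathbf v|_1$ and $|\mathbf Y|_1$ have bounded second moments. The Sobolev inequalities give

$$\|T\|\le c\big(\|\mathbf v\|^{1/2}|\mathbf v|_1^{3/2}+\|\mathbf v\|\big),\qquad\|\mathbf v\|_{H^\alpha}\le c\|\mathbf v\|^{1-\alpha}|\mathbf v|_1^\alpha .$$

By (7), $\|T\|$ has bounded moments of all orders below $4/3$, and $N$ of all orders below $2/\alpha$. Since $3/4+\alpha/2<1$, Hölder's inequality applies and gives $\langle|R|\rangle\le ct^{(1+\alpha)/2}$.

*Small viscosity.* Take $\alpha$ from (9), $\sigma=\alpha$, and $r=\alpha$ or $r=1$. The second moments of $N$, $|\mathbf Y|_\alpha$, $\|T\|_{H^\alpha}$, $\nu^{1/2}|\mathbf v|_1$ and $\nu^{1/2}|\mathbf Y|_1$ are uniformly bounded. The Cauchy-Schwarz inequality gives

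$$\langle|R|\rangle\le c\big[\min(K^{-2\alpha},\nu^{-1/2}K^{-1-\alpha})+t\nu^{1/2}K^{1-\alpha}+tK^{1-2\alpha}+t\big]. \tag{15}$$

For $t\ge\nu$, choose $K=1/t$. The second term is then at most $t^{1/2+\alpha}$, so all terms are at most $t^{2\alpha}$.

For $t<\nu$, choose $K=(\nu t)^{-1/2}\le1/t$. The first two terms are at most $\nu^{\alpha/2}t^{(1+\alpha)/2}$, which is at most $t^{2\alpha}$ because $\alpha\le1/3$. The last two are again at most $t^{2\alpha}$. ∎

### C. The Singularity at Zero Lag

We now prove the theorem. Given $\gamma$, choose $\theta>1/2+\gamma$ in the lemma.

Since $|F_b|\le c(1+\|\mathbf v\|^2)$, both $F_b$ and $R$ have bounded moments of all orders. Interpolating with (13) shows that $F_b$ is continuous in mean square. It also gives $\langle|R|^p\rangle^{1/p}\le ct^{1/2+\gamma}$ for some $p>1$.

For $h\le1$, the increment

$$a(h)-a(0)=\int_0^hF_a\,dt+(\mathbf W(h)-\mathbf W(0),\mathbf a) \tag{16}$$

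and its noise part are bounded by $ch^{1/2}$ in every $L^q$ with $q<\infty$. If $X$ is either of them, and $R$ belongs to any time interval of length $h$, Hölder's inequality gives

$$|\langle XR\rangle|\le ch^{1+\gamma}. \tag{17}$$

*Regularity for positive lags.* Future noise is independent of the past. Thus $C'(\tau)=\langle a(0)F_b(\tau)\rangle$ for $\tau\ge0$, and this function is bounded and continuous. By stationarity its difference quotient is

$$J_h(\tau)=\frac{C'(\tau+h)-C'(\tau)}h=-\frac1h\big\langle[a(h)-a(0)]\,F_b(\tau+h)\big\rangle. \tag{18}$$

Apply the lemma on $[\tau+h,\tau+2h]$. Its noise term is uncorrelated with $a(h)-a(0)$, so (17) gives

$$|J_h(\tau+h)-J_h(\tau)|\le ch^\gamma\qquad(\tau\ge0). \tag{19}$$

Now $J_{2h}(\tau)=\frac12[J_h(\tau)+J_h(\tau+h)]$, and therefore $|J_{2h}-J_h|\le ch^\gamma$. It follows that $J_{h/2^n}$ converges uniformly on $[0,\infty)$ as $n\to\infty$. The limit is continuous and its integral reproduces $C'$, so it is $C''$.

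Summing the geometric series gives $|C''-J_h|\le ch^\gamma$. With $h=1$ this bounds $C''$. Together with (19) it shows that $C''$ is Hölder continuous on $[0,\infty)$ with exponent $\gamma$.

*The value at zero.* Insert (16) into $J_h(0)$. The drift part tends to $-\langle F_aF_b\rangle$ by mean-square continuity. For the noise part, use the lemma on $[0,h]$. Since $\mathbf W_h$ is independent of $\mathbf u(0)$,

$$\langle(\mathbf W_h,\mathbf a)F_b(h)\rangle=h\,(Q\mathbf a,\langle\mathbf g\rangle)+O(h^{1+\gamma}).$$

Hence

$$C''(0^+)=-\langle F_aF_b\rangle-(LQ\mathbf a,\mathbf b). \tag{20}$$

Negative lags follow by exchanging the probes. The term $\langle F_aF_b\rangle$ is unchanged, so $C''(0^+)-C''(0^-)=-\beta$.

Finally, (16) gives

$$2C(0)-C(h)-C(-h)=\langle[a(h)-a(0)][b(h)-b(0)]\rangle=h(Q\mathbf a,\mathbf b)+O(h^{3/2}).$$

Thus $C'$ jumps by $-(Q\mathbf a,\mathbf b)$, which completes the proof of (10). ∎

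### D. Vortices and Streaks

Let $\mathbf a=(0,a_y,a_z)$ be a vortex and $\mathbf b=(b_x,0,0)$ a streak, both independent of $x$. Only the probes are restricted here; the flow is fully three-dimensional.

Suppose that the noise is statistically invariant under translations and reflection of $x$. Then $Q$ maps vortices to vortices and streaks to streaks, so $(Q\mathbf a,\mathbf b)=0$. In $(LQ\mathbf b,\mathbf a)$, the viscous and advective terms point along $\mathbf e_x$, and the term with $\partial_x\mathbf V$ integrates to zero. In $(LQ\mathbf a,\mathbf b)$, only the term with $\nabla V_x$ has a downstream component. Thus, for an arbitrary mean flow,

$$\beta=-\int b_x\,(Q\mathbf a\cdot\nabla)V_x\,d^3x . \tag{21}$$

If $Q\mathbf a=D_\omega\mathbf a$, this reads $\beta=S_{\rm eff}D_\omega$, where $S_{\rm eff}=-\int b_x(\mathbf a\cdot\nabla)V_x\,d^3x$ is the lift-up matrix element of the mean flow. It is positive when $\mathbf b$ is aligned with the streak that $\mathbf a$ lifts up.

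The probes may also vary downstream. Call a field with zero horizontal mean *poloidal* if its normal vorticity vanishes, and *toroidal* if its normal velocity vanishes. Assume that $\mathbf V=U(z)\mathbf e_x$ and that $Q$ preserves both classes, as it does for horizontally homogeneous, isotropic and mirror-symmetric noise.

On each horizontal plane, the horizontal part of a poloidal field is a gradient and that of a toroidal field is divergence-free. The two are therefore orthogonal, and $\nu\Delta-U\partial_x$ preserves both properties. For poloidal $\mathbf a$ and toroidal $\mathbf b$ we again find $(Q\mathbf a,\mathbf b)=0$ and $(LQ\mathbf b,\mathbf a)=0$, so

$$\beta=-\int U'(z)\,(Q\mathbf a)_z\,b_x\,d^3x . \tag{22}$$

Advection by the mean flow has dropped out.

For $\mathbf b=(\partial_y\chi,-\partial_x\chi,0)$, with $\chi$ supported away from the walls, (22) becomes $\beta=\int\chi\,U'\,\partial_y(Q\mathbf a)_z\,d^3x$. By varying $\chi$ one recovers the mean shear from the time asymmetry, wherever $\partial_y(Q\mathbf a)_z\neq0$.

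### E. Correlations

Let $C^-(\tau)=C(\tau)-C(-\tau)$ be the asymmetry. Taking second differences of (10) on both half lines gives

$$2C^-(h)-C^-(2h)=\beta h^2+O(h^{2+\gamma}). \tag{23}$$

The left side is the correlation of an increment of $a$ with the next increment of $b$, minus the same quantity with $a$ and $b$ exchanged. Consecutive increments thus always show the lift-up ordering when $\beta>0$ and $h$ is small.

If $\beta\ne0$, then for all $h$ below some $h_0$,

$$\max\{|C^-(h)|,|C^-(2h)|\}\ge|\beta|h^2/6 .$$

The nonlinearity can therefore never restore time symmetry. Under (9), $h_0$ is independent of $\nu$ as long as $|\beta|$ stays bounded away from zero.

To recover the whole function (2), we use the first-order high-pass filter

$$a(t)\mapsto a(t)-\lambda\int_0^\infty e^{-\lambda t'}a(t-t')\,dt',$$

whose symbol is $\partial_t/(\lambda+\partial_t)$. Let $a^{(m)}$ be the signal after $m$ passes.

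**Corollary.** *Let $(Q\mathbf a,\mathbf b)=0$, as in both cases of Section III D. For $\lambda\ge1$, uniformly in $\tau\in\mathbb R$,*

$$\langle a^{(1)}(0)a^{(1)}(\tau)\rangle=\frac{(Q\mathbf a,\mathbf a)}{2\lambda}e^{-\lambda|\tau|}+O(\lambda^{-2}), \tag{24}$$

$$\langle a^{(1)}(0)b^{(2)}(\tau)\rangle=\beta\,\Gamma_\lambda(\tau)+O(\lambda^{-2-\gamma}), \tag{25}$$

$$\langle a^{(2)}(0)b^{(2)}(\tau)\rangle=\frac{\beta}{4\lambda}\,\tau e^{-\lambda|\tau|}+O(\lambda^{-2-\gamma}). \tag{26}$$

*Under (9), with $\gamma<2\alpha-1/2$, the errors are uniform in $\nu$.*

*Proof.* Filtering the first signal applies $-\partial_\tau/(\lambda-\partial_\tau)$ to $C$. Filtering the second applies $\partial_\tau/(\lambda+\partial_\tau)$.

The left side of (25) is therefore

$$-\Gamma_\lambda'*C''=\beta\Gamma_\lambda-\Gamma_\lambda'*\rho .$$

Since $\int\Gamma_\lambda'\,d\tau=0$, the last term is bounded by $c\int|\Gamma_\lambda'||\tau|^\gamma d\tau=O(\lambda^{-2-\gamma})$.

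For (26), let $E=(1+\lambda|\tau|)e^{-\lambda|\tau|}/(4\lambda^3)$, the Green function of $(\lambda^2-\partial_\tau^2)^2$. The left side is $E''*C''=-\beta E'+E''*\rho$. Here $E'=-\tau e^{-\lambda|\tau|}/(4\lambda)$, and the last term is bounded in the same way.

For (24), take $\mathbf b=\mathbf a$ in (10), so that $\beta=0$. Convolve with $-e^{-\lambda|\tau|}/(2\lambda)$ and use $|\rho|\le c$. ∎

Equation (25) is the cross correlation (2) of Eckhardt and Pandit, with $SD_\omega$ replaced by $\beta$. For $\beta>0$ and $\lambda\to\infty$, the position of its maximum tends to $\lambda\tau=1/2$, and the ratio of the maximum to the value at zero tends to $2/\sqrt e$.

Equation (26) shows that the asymmetry is not caused by treating the two signals differently. With identical filters, the leading term is purely odd in $\tau$.

The streak autocorrelation is less robust. Let $Q\mathbf b=0$, so that $\dot b=F_b$. In (13), $R/\sqrt t$ tends to zero in probability, while the law of $(\mathbf W_t,\mathbf g)/\sqrt t$ does not depend on $t$. Fatou's lemma gives

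$$\liminf_{t\to0}\frac{\langle[\dot b(t)-\dot b(0)]^2\rangle}{t}\ge\|Q^{1/2}P\langle\mathbf g\rangle\|^2+4\big\langle\|Q^{1/2}PG(\mathbf u-\mathbf V)\|^2\big\rangle. \tag{27}$$

The first term is the prediction of linear theory, $S^2D_\omega$ in the model (1). The second is an additional nonnegative contribution from the velocity fluctuations. The coefficient $\beta$ has no such correction.

## IV. Concluding Remarks

We have shown that the vortex-streak cross correlation of Ref. [4] is the exact high-frequency limit of the cross correlation in a fully nonlinear, three-dimensional, noisy channel flow. Its amplitude depends on the flow only through the mean shear.

Several ingredients are known. The $\delta$ term in (10) is Novikov's formula for the input by white noise [13]. Antisymmetric correlations are a standard measure of broken detailed balance [14]. Relations of the type (3) follow from the link between correlation, response and asymmetry in Langevin systems [15], and we claim no novelty for them in finite dimensions. The splitting of scales in (14) follows the approach used for the time regularity of the kinetic energy in Euler flows [16], and the dyadic argument after (19) is classical [17]. To our knowledge, the law (10) for three-dimensional weak solutions, its uniformity in the viscosity, and the consequences (21)–(26) are new.

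Resolvent methods also use the operator (8) to estimate space-time correlations, but they need the statistics of the nonlinear term as an input [18]. Luchini et al. [19] measured the mean response of a turbulent channel with white-noise forcing at the wall. Liang [20] proved, for generic forcing, that forward and reversed path laws are mutually singular on the two-dimensional torus. That is a stronger notion of irreversibility, but it does not give the size or sign of a correlation.

Our results have three limitations:

- They do not fix the sign of the unfiltered asymmetry. Its slope at zero, $\langle aF_b-bF_a\rangle$, involves Reynolds stresses and triple correlations, so there is no conflict with the sign changes seen in Ref. [6].
- They require an imposed noise, and say nothing about turbulence without one.
- Condition (9) is a hypothesis. It is needed only for uniformity in $\nu$; everything else holds without it.

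Two tests suggest themselves:

1. In a simulation of turbulent Couette flow, one can drive a single downstream vortex with white noise and record one vortex amplitude and one streak amplitude. Equation (21) gives $\beta$ from the measured mean flow, so (23) and (25) contain no adjustable parameter.
2. The electromagnetic forcing proposed in Ref. [4] can be applied to a turbulent flow as well as to a laminar one. The filter rate should lie well above the rates of the large eddies and well below the bandwidth of the random currents.
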